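\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nsp}{\upharpoonleft \hspace{-4.5pt}\downharpoonleft}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HQ}{{\mathbb H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\q}{{\mathcal Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inv}{^{-1}}
\newcommand{\GEN}[1]{\langle #1 \rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

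\title[The CSP'-critical groups]{A short proof of the classification of CSP'-critical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C05, 16K20; 19B37, 20H05}
\keywords{Congruence Subgroup Problem; Integral group rings; Exceptional components}

\begin{document}

\begin{abstract}
In their work on the Congruence Subgroup Problem for integral group rings, Caicedo and del R\'{\i}o determined the finite groups which are minimal, under taking quotients, among those whose rational group algebra has an exceptional component. There are three infinite families and 19 further groups. The known proofs rest on Amitsur's classification of the finite subgroups of division rings, on a classification of finite matrix groups due to Banieqbal or to Nebe, and on computer calculations. We give a proof which uses none of these. Its main tool is reduction modulo a prime at which the component ramifies.
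\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\U(\Z G)$ be the unit group of its integral group ring. The Congruence Subgroup Problem (CSP) compares the profinite completion of $\U(\Z G)$ with its completion for the congruence topology. The first maps onto the second, and the kernel of this map is the \emph{congruence kernel}. Its size is governed by the simple components of $\Q G$ of the following two kinds, which are called \emph{exceptional}:
\begin{itemize}
\item[(EC1)] non-commutative division algebras other than totally definite quaternion algebras;
\item[(EC2)] algebras $M_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a totally definite quaternion algebra with centre $\Q$.
\end{itemize}
As explained in \cite[Section~1]{CdR}, the congruence kernel is finite when no such component occurs, and infinite when one of type (EC2) does.

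Components of the group algebra of a quotient of $G$ are components of $\Q G$, so one wants to know the minimal groups with an exceptional component. Following \cite{CdR}, we call $G$ \emph{CSP'-critical} if $N=1$ is the one and only normal subgroup for which $\Q(G/N)$ has an exceptional component. The purpose of this paper is to give a short proof of the main theorem of \cite{CdR}. We keep its numbering; the notation is explained in Section~\ref{Tools}.

\begin{theorem}[Caicedo--del R\'{\i}o]\label{Main}
Up to isomorphism, the CSP'-critical groups are exactly the following.
\begin{enumerate}
\item $C_q\times(C_p\rtimes_2 C_4)$, for distinct odd primes $p,q$ with $3\ne p\equiv -1 \bmod 4$ and $o_q(p)$ odd.
\item $C_p\rtimes_k C_n$, where $n\ge 8$, $p$ is an odd prime, $p\nmid n$, every prime divisor of $n$ divides $n/k$, and one of the following holds:
\begin{enumerate}
\item $k=\gcd(n,p-1)$; $n$ is odd or $p\equiv 1\bmod 4$; and $n=8$ if $p=5$.
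\item $k=\gcd(n,p-1)$, $p\equiv -1\bmod 4$ and $v_2(n)=2$.
\item $3\ne p\equiv -1\bmod 4$, $k=2^{v_2(p+1)+1}$ and $n=2k$.
\end{enumerate}
\item $\q_8\times C_p$, for an odd prime $p$ with $o_p(2)$ odd.
\item $\SL(2,3)$.
\item $\SL(2,5)$.
\item $\D_6$.
\item $\D_8$.
\item $\D_{16}^+=\GEN{x}_8\rtimes\GEN{y}_2$, with $x^y=x^5$.
\item $\q_8\Ydown_2 C_4$.
\item $\q_8\times C_3$.
\item $\E=\q_8\Ydown_2\D_8$.
\item $C_5\rtimes_2 C_8$.
\item $(\GEN{x}_3\times\GEN{y}_3)\rtimes_2\GEN{c}_8$, with $x^c=y\inv$ and $y^c=x$.
\item $\SL(2,3)\Ydown_2\D_8$.
\item $\mathcal C=(\q_8\times\q_8)\rtimes\GEN{b}_6$, where $b$ exchanges the two factors and $b^2$ acts non-trivially on them.
\item $\SL(2,3)\Ydown_2 C_4$.
\item $\SL(2,9)$.
\item $\A^+=\SL(2,5)\nsp_4\GEN{d}_8$, where $d$ acts as conjugation by $\diag(2,1)$ and $d^2=\diag(2,3)$.
\item $\A^-$, defined in the same way with $d^2=\diag(2,3)\inv$.
\item $\B_1=\E\rtimes C_5$.
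\item $\B_2=\E\nsp_2(C_5\rtimes_2 C_4)$.
\item $\B=\E\nsp_2\SL(2,5)$.
\end{enumerate}
In \textup{(20)--(22)} the second factor permutes the five generators \eqref{Gens} of $\E$ as $C_5$, $\D_{10}$ and $A_5$, respectively.
\end{theorem}

Some of these groups are given in \cite{CdR} by generators and relations. The Appendix matches the two descriptions and corrects one misprinted sign.

The proof in \cite{CdR} goes through Amitsur's list of the finite subgroups of division rings \cite{Amitsur} and Banieqbal's list of the finite groups of $2\times2$ matrices over them \cite{Banieqbal}. It also needs a computer search among small groups and computed Wedderburn decompositions. Eisele, Kiefer and Van Gelder \cite{EKV} pointed out a shorter route for type (EC2): they list the groups with a faithful component of this type, using Nebe's classification of maximal finite quaternionic matrix groups \cite{Nebe} and GAP. B\"achle, Caicedo and Van Gelder \cite{BCV} treat both types over abelian number fields, again from \cite{Amitsur}, \cite{Nebe} and computer calculations.

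The proof below is done by hand and uses none of \cite{Amitsur,Banieqbal,Nebe}. The only list of linear groups it needs is the classical one for $\PGL_2$ of a field. Our strategy is as follows. If $G$ spans $M_2(D)$, with $D$ a definite quaternion algebra over $\Q$, then $D$ ramifies at some prime $p$, and $G$ maps to $\GL(2,p^2)$ with a $p$-group as kernel. This turns a problem in degree four into one in degree two. If $G$ spans an exceptional division algebra and contains $\q_8$, the Benard--Schacher theorem and Burnside's transfer theorem lead to a quaternion algebra ramified above $2$, and the same reduction shows that $G$ has a normal Sylow $2$-subgroup. Finally, once every critical group is known to be on the list, minimality only requires checking that no member of the list is a proper quotient of another.

Several ingredients come from earlier work. Reduction to $\GL(2,p^2)$ at ramified primes is used in the proof of \cite[Theorem~3.5]{EKV} to exclude one quaternion algebra, and it is familiar from the study of quaternion hermitian lattices \cite{Ibukiyama}. The local analysis of metacyclic groups is Amitsur's method (see also \cite[Section~2.1]{SW}), and the index computed in Lemma~\ref{Metacyclic} is a special case of known formulas \cite{Janusz}. Discarding groups by means of small quotients such as $\D_6$ and $\D_8$ is a device of \cite{CdR}, and the diagonal subgroup in Lemma~\ref{TwoClosed} is the one used for imprimitive groups in \cite{Banieqbal,CdR}. Lemma~\ref{Normalizer} uses the standard Clifford algebra construction of double covers, which goes back to Schur.

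\section{Notation, preliminaries and tools}\label{Tools}

We follow the notation of \cite{CdR}. Thus $v_p$ is the $p$-adic valuation, $o_m(r)$ is the order of $r$ modulo $m$, $\zeta_m$ is a primitive $m$-th root of unity and $x^g=g\inv xg$. The groups $C_n=\GEN{g}_n$, $\D_n$ and $\q_n$ are cyclic, dihedral and quaternion of order $n$, and $O_p(G)$ is the largest normal $p$-subgroup of $G$. In $N\rtimes_kH$ the kernel of the action has order $k$. We write $N\Ydown_mH$ and $N\nsp_mH$ for a direct and a semidirect product in which subgroups of order $m$ have been identified. A group is \emph{listed} if it occurs in Theorem~\ref{Main}, and the numbers (1)--(22) always refer to that theorem.
\numberwithin{equation}{section}

For a field $K$, let $\HQ(K)$ be the quaternion $K$-algebra with $i^2=j^2=-1$ and $ij=-ji$. The element $\omega=(-1+i+j+ij)/2$ has order $3$, and $\GEN{i,j,\omega}\cong\SL(2,3)$. Cyclic algebras are written $(L/K,\zeta)$. Write $\q_8=\GEN{i,j}$ and $\D_8=\GEN{a}_4\rtimes\GEN{b}_2$, and denote the central involution of $\E$ by $-1$. The elements
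\begin{equation}\label{Gens}
e_1=ia,\quad e_2=ja,\quad e_3=ija,\quad e_4=b,\quad e_5=ab
\end{equation}
generate $\E$ and anticommute in pairs, and the $\pm e_r$ are all the non-central involutions of $\E$.

We say that $G$ \emph{spans} an algebra $A$ if $G\le\U(A)$ and $A$ is the $\Q$-span of $G$. If $A$ is simple, it is then a component of $\Q G$. It belongs to a faithful irreducible character $\chi$, its degree is $\chi(1)$, and its centre is $\Q(\chi)$, which is totally real or totally imaginary. Every finite subgroup of a rational division algebra spans a division algebra, and its abelian subgroups are cyclic.

Besides basic character theory, we use the following standard results.

\begin{itemize}
\item[(T1)] The index of a central simple algebra over a number field equals its exponent and is the least common multiple of its local indices. A definite quaternion algebra over $\Q$ ramifies at some finite prime. If $K$ is totally imaginary, then $\HQ(K)$ ramifies exactly at the places above $2$ of odd local degree \cite[\S\S31--32]{Reiner}.

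\item[(T2)] Let $L/K$ be a cyclic extension of number fields, $\zeta\in K$ a root of unity and $v$ a finite place of $K$ with ramification index $e$ in $L$. The local index of $(L/K,\zeta)$ at $v$, which is the order of $\zeta$ modulo local norms, divides $e$. If $v$ is totally and tamely ramified, it is the order of $\zeta$ modulo $e$-th powers in the residue field \cite[Chapters~V, XIII, XIV]{SerreLF}.

\item[(T3)] (Benard--Schacher \cite{BS}) If a simple component of $\Q G$ has index $m$, then its centre contains $\zeta_m$.

\item[(T4)] (Schur; see \cite[Theorem~2]{SerreB}) The order of a finite subgroup of $\GL_4(\C)$ with rational traces divides $2^7\cdot3^2\cdot5$.

\item[(T5)] (Klein, Dickson; see \cite[II.8.27]{Huppert} and \cite{Faber}) A finite subgroup of $\PGL_2(\C)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. For $p$ odd, a subgroup $H$ of $\PGL(2,p^2)$ with $O_p(H)=1$ is one of these, or is isomorphic to $\PSL(2,p^r)$ or $\PGL(2,p^r)$ with $r\le2$.

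\item[(T6)] (See \cite{Huppert}) A $p$-group whose abelian subgroups are cyclic is cyclic or quaternion. A $2$-group with no normal subgroup $C_2^2$ has a cyclic subgroup of index at most $2$. A group with cyclic Sylow subgroups is a semidirect product of two cyclic groups of coprime orders. A Sylow subgroup which is central in its normalizer has a normal complement (Burnside). An abelian normal $p$-subgroup which has a complement in a Sylow $p$-subgroup has one in the whole group (Gasch\"utz). The only non-split central extension of $A_5$ with kernel $C_2$ is $\SL(2,5)$, and $\Aut(\SL(2,5))=\PGL(2,5)\cong S_5$.
\end{itemize}

\begin{lemma}\label{Reduction}
Let $D$ be a central division algebra over a number field whose completion $D_v$ at a place above the prime $p$ is a division algebra. Every finite subgroup $G$ of $\GL_r(D)$ has a homomorphism to $\GL_r(\F)$ whose kernel is a $p$-group, where $\F$ is a finite field of characteristic $p$. If $D$ is a quaternion algebra over $\Q$, then one can take $\F=\F_{p^2}$.
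\end{lemma}

\begin{proof}
Let $\mathcal O$ be the valuation ring of $D_v$ and $\F$ its residue field, which has order $p^2$ in the last case \cite[\S\S13--14]{Reiner}. The group $G$ stabilizes an $\mathcal O$-lattice in $D_v^r$, and such a lattice is free. So we may assume that $G\le\GL_r(\mathcal O)$. The kernel of $\GL_r(\mathcal O)\to\GL_r(\F)$ is a pro-$p$ group.
\end{proof}

The next lemma accounts for families (1) and (2). Let $p$ be a prime, $s\ge1$, $1<e\mid p-1$ and $p\nmid k$. The group
$$G(p^s,e,k)=C_{p^s}\rtimes_kC_{ek}$$
spans the cyclic algebra $A(p^s,e,k)=(L/K,\zeta_k)$, where $L=\Q(\zeta_{p^sk})$, $K\supseteq\Q(\zeta_k)$ and $[L:K]=e$. Put $f=o_k(p)$. We call $k$ \emph{admissible} for $(p,e)$ if
$$k>2\quad\text{and}\quad v_q(k)=v_q(p^f-1)\text{ for every prime }q\mid e.$$

\begin{lemma}\label{Metacyclic}
\begin{enumerate}
\item[(a)] $A(p^s,e,k)$ is of type \textup{(EC1)} if and only if $k$ is admissible.
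\item[(b)] The groups \textup{(1)} and \textup{(2)} are the groups $G(p,e,k)$ such that $(p,e)\ne(3,2),(5,4)$ and $k$ is minimal, for divisibility, among the admissible integers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The exponent of the algebra divides $k$. So for $k\le2$ it can be a division algebra only if $e=k=2$, and then it is totally definite. Let $k>2$. Then $K$ is totally imaginary, and $L/K$ is unramified outside $p$. Above $p$ it is totally and tamely ramified, with residue field $\F_{p^f}$. By (T1) and (T2), the index is $e$ if and only if $\zeta_k$ is not a $q$-th power in $\F_{p^f}$ for any prime $q\mid e$. This means that $k$ is admissible.

(b) Put $k_0=\prod_{q\mid e}q^{v_q(p-1)}$, the product being over primes. Every admissible integer is a multiple of $k_0$. If $k_0>2$, then $k_0$ is admissible, with $f=1$, so it is the only minimal one. For $n=ek$, the equality $k=k_0$ says exactly that $k=\gcd(n,p-1)$ and that every prime divisor of $n$ divides $e$. In that case $k_0>2$ is equivalent to $n\ge8$, and $v_2(n)=2$ whenever $n$ is even and $p\equiv-1\bmod4$. After removing $(p,e)=(5,4)$ we obtain (2)(a) and (2)(b).

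Suppose that $k_0=2$, that is, $e=2$ and $p\equiv-1\bmod4$. The integer $k_1=2^{v_2(p^2-1)}$ is admissible, and so is $2q$ for every odd prime $q\neq p$ with $o_q(p)$ odd. None of these divides another. Let $k$ be admissible. If $f$ is even, then $k_1\mid k$. If $f$ is odd, then $v_2(k)=1$, so $k$ has an odd prime divisor $q$, and $o_q(p)$ divides $f$. Hence $k_1$ and the $2q$ are the minimal admissible integers. After removing $p=3$ they give (2)(c) and (1).
\end{proof}

The group $\E$ spans $\HQ(\Q)\otimes M_2(\Q)=M_2(\HQ(\Q))$, which is the only non-commutative component of $\Q\E$.

\begin{lemma}\label{Normalizer}
The normalizer of $\E$ in $\GL_2(\HQ(\Q))$ has a largest finite subgroup $\Gamma$, and $\Gamma\cong\B$. The groups $\E\le G\le\Gamma$ with $[G:\E]$ odd or divisible by $5$ are, up to isomorphism, \textup{(11), (14), (20), (21)} and \textup{(22)}.
\end{lemma}

\begin{proof}
The normalizer permutes the five pairs $\pm e_r$, which gives a homomorphism $\pi$ to $S_5$. The $16$ inner automorphisms of $\E$ realize all sign changes of the generators $e_1,\dots,e_4$, so $\ker\pi=\Q^*\E$.

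Fix any signs $f_r=\pm e_r$. For $r\ne s$ the element $t_{rs}=f_r-f_s$ has square $2$. Conjugation by it sends each $f_l$ to $-f_{\tau(l)}$, where $\tau$ is the transposition $(r\,s)$. So every element of the normalizer is a product of a scalar $\alpha\in\Q^*$, an element of $\E$ and some number $n$ of factors $t_{rs}$. Its reduced norm has absolute value $\alpha^44^n$, and this can be $1$ only for even $n$.

Let $\Gamma$ be the subgroup of elements of reduced norm $\pm1$. It contains every finite subgroup of the normalizer, $\Gamma\cap\ker\pi=\E$, and $\pi(\Gamma)\le A_5$. Let $S$ be the stabilizer in $\Gamma$ of the set $\{f_1,\dots,f_5\}$. It contains all the elements $t_{rs}t_{r's'}/2$, so $\pi$ maps it onto $A_5$, with kernel $\{\pm1\}$. Since $(t_{12}t_{34}/2)^2=-1$, this extension does not split. Thus $S\cong\SL(2,5)$ and $\Gamma=\E S\cong\B$.

Up to conjugacy, the subgroups of $A_5$ whose order is odd or divisible by $5$ are $1$, $C_3$, $C_5$, $\D_{10}$ and $A_5$. Their preimages are $\E$, $\GEN{\E,\omega}=\SL(2,3)\Ydown_2\D_8$, $\B_1$, $\B_2$ and $\B$.
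\end{proof}

\section{Sufficiency}

In this section we show that the sufficiency part of Theorem~\ref{Main} follows from the necessity part.

\begin{proposition}\label{Existence}
If $G$ is listed, then $\Q G$ has an exceptional component. It can be taken of type \textup{(EC1)} for \textup{(1)--(3)} and of type \textup{(EC2)} for \textup{(4)--(22)}.
\end{proposition}

\begin{proof}
For (1) and (2) use Lemma~\ref{Metacyclic}. The group (3) spans $\HQ(\Q(\zeta_p))$, a division algebra by (T1), because the local degrees above $2$ equal $o_p(2)$.

The groups (6) and (7) span $M_2(\Q)$, and (8) spans $(\Q(\zeta_8)/\Q(\zeta_4),1)\cong M_2(\Q(\zeta_4))$. The groups (9) and (16) span $\HQ(\Q(\zeta_4))\cong M_2(\Q(\zeta_4))$. The groups (10) and $\SL(2,3)\cong\GEN{i,j,\zeta_3\omega}$ span $\HQ(\Q(\zeta_3))\cong M_2(\Q(\zeta_3))$. The five groups of Lemma~\ref{Normalizer} span $M_2(\HQ(\Q))$. So does (15), realized as the group generated by the diagonal $\q_8\times\q_8$ and $b=\mat{0}{\omega}{\omega}{0}$.

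For each remaining group we find a rational-valued symplectic irreducible character of degree $4$. Its component has centre $\Q$, ramifies at infinity and has index $2$ by (T3), so it is of type (EC2).

The groups (12), (13), (18) and (19) have a subgroup $N$ of index $2$ with a representation $N\to\SL_2(\C)$ whose image is $\q_{20}$, $\q_{12}$, $\SL(2,5)$ and $\SL(2,5)$, respectively. Let $\theta$ be its character and let $g\in G\setminus N$. For (13), $\theta$ is rational and its kernel is not normal in $G$. In the other cases $g$ exchanges the two faithful irreducible characters of degree $2$ of $N$, which are Galois conjugate with values in $\Q(\sqrt5)$. So in all cases $\theta^g\ne\theta$ and $\theta+\theta^g$ is rational, and the induced character $\theta^G$ is as required.

Finally, $\SL(2,5)$ and $\SL(2,9)$ have a faithful rational-valued irreducible character of degree $4$, by the character table of $\SL(2,q)$ \cite[\S38]{Dornhoff}. Its restriction to a subgroup $\q_{20}$ is faithful and rational, and sends $-1$ to $-4$. So it is the sum of the two faithful irreducible characters of $\q_{20}$. These are symplectic and occur once each. Hence the character is not orthogonal, and so it is symplectic.
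\end{proof}

\begin{proposition}\label{Antichain}
No proper quotient of a listed group is listed.
\end{proposition}

\begin{proof}
The listed groups with cyclic Sylow subgroups are (1), (2), $\D_6=G(3,2,1)$ and $C_5\rtimes_2C_8=G(5,4,2)$. The non-abelian quotients of $G(p,e,k)$ are the $G(p,e,h)$ with $h\mid k$, and such a group determines its parameters. By Lemma~\ref{Metacyclic}(b), for fixed $(p,e)$ no listed value of $k$ properly divides another.

For the other listed groups except $\mathcal C$, the non-abelian proper quotients are among those in the following table.
$$\begin{array}{ll}
(3),(10)&\q_8\\
(13)&C_3^2\rtimes_1 C_4\\
(7),(8),(9),(11)&\text{none}\\
(4),(14),(16)&A_4\times C_2^r\quad(0\le r\le2)\\
(5),(17),(18),(19)&A_5,\ A_6,\ S_5\\
(20),(21),(22)&C_2^4\rtimes_1 H\ \ (H=C_5,\D_{10},A_5),\ \D_{10},\ A_5
\end{array}$$
Indeed, the first two rows are immediate. In the other rows the central subgroup of order $2$ is the only minimal normal subgroup, and in the last row $H$ acts faithfully and irreducibly on $C_2^4$. The group $\q_8$ is not listed. Neither is $A_4\times C_2^r$, since a Sylow $2$-subgroup of a listed group is cyclic or non-abelian. The other entries have trivial centre, and the only listed group with trivial centre is $\D_6$.

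The derived subgroup of a non-abelian quotient of $\mathcal C$ is generated by the images of the two factors $\q_8$. These images are conjugate, non-cyclic and commute with each other. So this derived subgroup is neither cyclic nor $\q_8$. But every listed group whose order properly divides $|\mathcal C|=384$ has derived subgroup cyclic or $\q_8$.
\end{proof}

Suppose it is known that every CSP'-critical group is listed, and let $G$ be listed. If the group algebra of some proper quotient of $G$ had an exceptional component, a smallest such quotient would be CSP'-critical. It would then be listed, contrary to Proposition~\ref{Antichain}. By Proposition~\ref{Existence}, $G$ is therefore CSP'-critical.

\section{Necessity}

From now on $G$ is CSP'-critical and $A$ is an exceptional component of $\Q G$, belonging to the irreducible character $\chi$. We must show that $G$ is listed. Since $A$ is also a component of $\Q(G/\ker\chi)$, the character $\chi$ is faithful, and we regard $G$ as a group spanning $A$. Put $Z=Z(G)$. Proposition~\ref{Existence} gives:

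\medskip
(P) If $G$ maps onto a listed group, then $G$ is isomorphic to that group.
\medskip

We treat in turn division algebras, matrices over a field and matrices over a quaternion algebra.

\begin{proposition}\label{Division}
If $A$ is of type \textup{(EC1)}, then $G$ is listed.
\end{proposition}

\begin{proof}
A non-abelian subgroup of odd order spans a non-commutative division algebra of odd degree, which is exceptional. Therefore
\begin{equation}\label{OddFactor}
\text{every proper direct factor of $G$ of odd order is cyclic.}
\end{equation}
By (T6), each Sylow subgroup of $G$ is cyclic or quaternion.

\emph{Case 1: all Sylow subgroups are cyclic.} Write $G=\GEN{x}\rtimes\GEN{y}$ with factors of coprime orders, and let $e$ be the order of the automorphism induced by $y$. The cyclic group $\GEN{x,y^e}$ spans a cyclotomic field $L$, and $A=(L/K,y^e)$, where $K$ is the fixed field of $y$ and $[L:K]=e$. If $K$ were real, then $y^e=\pm1$; by (T1) we would have $e=2$ and $y^2=-1$, and $A$ would be totally definite. So $K$ is totally imaginary.

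Let $q$ be a prime divisor of $e$. By (T1), $q^{v_q(e)}$ divides the local index at some finite place, lying above a prime $p$. By (T2), the inertia group at this place contains the Sylow $q$-subgroup of $\Gal(L/K)$. Inertia fixes the roots of unity of order prime to $p$. Hence each Sylow subgroup of $\GEN{y}$ acts non-trivially on at most one Sylow subgroup of $\GEN{x}$. It follows that $G$ is a direct product of a cyclic group and non-abelian groups $C_{p^s}\rtimes C_n$ with $p\nmid n$, the factors having pairwise coprime orders. At most one factor has even order, so by \eqref{OddFactor} only one is non-abelian. Absorbing the cyclic factor into $C_n$, we get $G=G(p^s,e,k)$ and $A=A(p^s,e,k)$ for some $k$.

By Lemma~\ref{Metacyclic}(a), $k$ is admissible, and for every admissible $h\mid k$ the quotient $G(p,e,h)$ spans an exceptional algebra. So $s=1$ and $k$ is minimal. If $(p,e)$ were $(3,2)$ or $(5,4)$, then $G(3,2,1)$ or $G(5,4,2)$ would be a proper quotient, contrary to (P). By Lemma~\ref{Metacyclic}(b), $G$ belongs to (1) or (2).

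\emph{Case 2: a Sylow $2$-subgroup $P$ is quaternion.} We first show that $P\unlhd G$. Let $m=\chi(1)$, a divisor of $|G|$. By (T3) the centre of $A$ contains $\zeta_m$. Since $A$ is a division algebra, every element of $G$ of order dividing $m$ is a power of $\zeta_m$, and so is central. As $\q_8\le G$, it follows that $4\nmid m$.

Let $q$ be an odd prime divisor of $m$ and $Q$ a Sylow $q$-subgroup. The normalizer of the cyclic group $Q$ induces on it a group of automorphisms of order prime to $q$ which fixes the elements of order $q$. Such a group is trivial. By Burnside's theorem, $G$ has a normal $q$-complement. Let $N$ be the intersection of these complements, with $N=G$ if there is no such $q$. Put $H=NZ$, a normal subgroup containing $P$.

The degree of the division algebra spanned by $H$ is that of an irreducible constituent of $\chi|_H$. So it divides both $m$ and $[H:Z]$, and hence it divides $\gcd(m,|N|)$, which is at most $2$. As $\q_8\le H$, this algebra is $\HQ(K)$ for some field $K$. The field $K$ is not real: either $H=G$ and $\HQ(K)=A$ is exceptional, or $K$ contains some $\zeta_q$. By (T1), $\HQ(K)$ ramifies at a place above $2$. Lemma~\ref{Reduction} with $r=1$ now maps $H$ to a group of odd order with a $2$-group as kernel. Thus $P=O_2(H)\unlhd G$.

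Write $G=P\rtimes M$ with $|M|$ odd. If $|P|>8$, then $\Aut(P)$ is a $2$-group, so $G=P\times M$ has the proper quotient $\D_8$. Hence $P=\q_8$. If $M$ acts non-trivially on $P$, then $G/C_M(P)\cong\SL(2,3)$ and (P) applies. Otherwise $G=\q_8\times M$, where $M$ is cyclic by \eqref{OddFactor}, and $M\ne1$ because $A\ne\HQ(\Q)$. For a prime $p$ dividing $|M|$, the subgroup $\q_8\times C_p$ spans $\HQ(\Q(\zeta_p))$ inside $A$. This is a division algebra, so $o_p(2)$ is odd by (T1). Since $\q_8\times C_p$ is also a quotient of $G$, (P) shows that $G$ belongs to (3).
\end{proof}

\begin{proposition}\label{DegreeTwo}
If $A=M_2(F)$, with $F=\Q$ or an imaginary quadratic field, then $G$ is listed.
\end{proposition}

\begin{proof}
By (P) we may assume that neither $\D_6$ nor $\D_8$ is a quotient of $G$. The group $Z\le F^*$ is cyclic of order $1,2,3,4$ or $6$, and $G/Z$ is a non-cyclic subgroup of $\PGL_2(\C)$. If $\xi$ is the ratio of the eigenvalues of $g\in G$, then $2+\xi+\xi\inv=|\chi(g)|^2\in\Q$. So the elements of $G/Z$ have order $1,2,3,4$ or $6$. As $\D_{12}$ and $S_4$ map onto $\D_6$, (T5) leaves only $C_2^2$ and $A_4$ for $G/Z$.

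Let $G/Z\cong C_2^2$. Then $G$ is generated modulo $Z$ by two anticommuting elements $x$ and $y$, and $|Z|$ is even. If $|Z|=2$ or $6$, then $G=\q_8\times O_3(Z)$. Since $\q_8$ does not span $A$, this is (10). Let $|Z|=4$. As $(xy)^2=-x^2y^2$, one of $x,y,xy$ has square $\pm1$. After renaming and multiplying by scalars, $y^2=1$ and $x$ has order $2$ or $8$. In the first case $G=\D_8\Ydown_2C_4\cong\q_8\Ydown_2C_4$, which is (9). In the second case $x^y=-x=x^5$, and $G$ is (8).

Let $G/Z\cong A_4$. Up to scalars $G$ coincides with a binary tetrahedral subgroup of $\SL_2(\C)$, so $G'\cong\q_8$. Take a $3$-element $g\in G\setminus Z$. It has order $3$, since $\GL_4(\Q)$ has no element of order $9$. Then $G'\GEN{g}\cong\SL(2,3)$ and $G=\SL(2,3)\Ydown_2Z$. By (P), $|Z|\ne6$. So $G$ is (4) or (16).
\end{proof}

For the rest of the section, $A=M_2(D)$ with $D$ a definite quaternion algebra over $\Q$. Then $\chi$ is rational-valued and symplectic of degree $4$, so $G\le\Sp_4(\C)$. We have $Z\le\{\pm1\}$ and $[G:Z]\ge16$, and every abelian subgroup has index at least $4$. By (T4), $|G|$ divides $2^7\cdot3^2\cdot5$. There is no element of order $9$, because characteristic polynomials are rational of degree $4$. By (P), none of $\D_6$, $\D_8$ and $\D_{16}^+$ is a quotient of $G$.

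\begin{lemma}\label{Local}
\begin{enumerate}
\item[(a)] Every abelian subgroup of $G$ is generated by two elements.
\item[(b)] Let $T\le G$ have order $5$ or $9$. Then $C_G(T)$ is contained in $T\times\{\pm1\}$ or in a group $T\times C_2^2$, respectively. If $g\in G$ inverts $T$, then $g^2=-1$.
\item[(c)] If $R\unlhd G$ is extraspecial of order $32$ and $[G:R]$ is odd or divisible by $5$, then $G$ is listed.
\item[(d)] If $G/Z\cong A_5$ or $S_5$, then $G$ is \textup{(5), (18)} or \textup{(19)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\chi$ is symplectic, its restriction to an abelian subgroup has the form $\lambda+\lambda\inv+\mu+\mu\inv$. As $\chi$ is faithful, $\lambda$ and $\mu$ generate the dual group.

(b) Here $T\cong C_5$ or $C_3^2$, and the four characters $\lambda^{\pm1},\mu^{\pm1}$ are distinct, by rationality and by faithfulness respectively. So $T$ spans $\Q(\zeta_5)$ or $\Q(\zeta_3)\times\Q(\zeta_3)$, and this algebra is its own centralizer in $A$. Its torsion units form the stated group. An element inverting $T$ exchanges the eigenlines of $\lambda$ and $\lambda\inv$. On the symplectic plane which they span it has trace $0$ and determinant $1$, and so square $-1$. The same holds for $\mu$.

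(c) The faithful character $\chi|_R$ of degree $4$ is irreducible, so $R$ spans $A$. The extraspecial groups of order $32$ are $\E$ and $\D_8\Ydown_2\D_8$, and the non-commutative component of the latter is $M_4(\Q)$. So $R\cong\E$, and Lemma~\ref{Normalizer} applies.

(d) Let $S$ be the preimage of $A_5$. Some involution of $A_5$ inverts a subgroup of order $5$, and by (b) its preimages have square $-1$. Hence $|Z|=2$ and $S\cong\SL(2,5)$. If $G\ne S$, then $G/Z=\Aut(S)$, so some $d\in G\setminus S$ acts as conjugation by $\diag(2,1)$. Then $d^2$ acts as $u=\diag(2,3)$ does. Therefore $d^2=\pm u=u^{\pm1}$ and $G\cong\A^{\pm}$.
\end{proof}

\begin{lemma}\label{OddCore}
If $O_p(G)\ne1$ for an odd prime $p$, then $G$ is \textup{(12)} or \textup{(13)}.
\end{lemma}

\begin{proof}
Put $T=O_p(G)$. A normal subgroup of order $3$ would be non-central, and would have a complement by Gasch\"utz's theorem; then $G$ would map onto $\D_6$. So either $T\cong C_5$, or $T\cong C_3^2$ and $G$ acts irreducibly on $T$.

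In both cases $G/C_G(T)\cong C_4$. For $C_5$ this holds because $C_G(T)$ is abelian and so has index at least $4$. For $C_3^2$, the action on $\{\lambda^{\pm1},\mu^{\pm1}\}$ embeds $G/C_G(T)$ in $\D_8$. The image is a proper subgroup, and by irreducibility it is not elementary abelian.

Let $g$ generate $G$ modulo $C_G(T)$. Then $g^2$ inverts $T$, so $g^4=-1$ by Lemma~\ref{Local}(b). If $C_G(T)=T\times\{\pm1\}$, then $G=T\rtimes\GEN{g}_8$ is (12) or (13). Otherwise $C_G(T)=T\times\{\pm1,\pm z\}$ for a non-central involution $z$. Then $z^g=-z$, so $g^z=g^5$ and $G/T\cong\D_{16}^+$, which is excluded.
\end{proof}

\begin{lemma}\label{TwoClosed}
If $G$ has a normal Sylow $2$-subgroup $P$, then $G$ is listed.
\end{lemma}

\begin{proof}
Write $G=P\rtimes T$. As $|T|$ is odd, $\chi|_P$ is irreducible. So $P$ spans $A$ and $Z(P)=Z=\{\pm1\}$. If $P/Z$ is abelian, then $P$ is extraspecial of order $2\chi(1)^2=32$, and Lemma~\ref{Local}(c) applies. Assume that $P/Z$ is not abelian. We show that $G\cong\mathcal C$. Note that a torsion unit of $D$ has order $1,2,3,4$ or $6$. Hence a finite non-abelian $2$-subgroup of $\U(D)$ is $\q_8$, and a non-trivial finite subgroup of odd order is $C_3$.

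By (T6), $P$ has a normal subgroup $V=\{\pm1,\pm z\}\cong C_2^2$. Suppose that it has another one, $\{\pm1,\pm w\}$. By Lemma~\ref{Local}(a), $z$ and $w$ do not commute, so $zw=-wz$ and $\GEN{z,w}\cong\D_8$. The group $P$ acts on $z$ and $w$ by sign changes, which are inner automorphisms of $\GEN{z,w}$. So $P=\GEN{z,w}\,C$ with $C=C_P(\GEN{z,w})$. The group $C$ is not abelian, since $P$ has no abelian subgroup of index $2$. It lies in the centralizer of a subalgebra $M_2(\Q)$ of $A$, and this centralizer is isomorphic to $D$. Thus $C\cong\q_8$ and $P\cong\E$, contrary to our assumption.

Therefore $V$ is unique and $V\unlhd G$. Choose coordinates in $M_2(D)$ so that $z=\diag(1,-1)$. Then $N=C_P(z)$ and $T$ consist of diagonal matrices, $[P:N]=2$, and $P\setminus N$ consists of antidiagonal matrices. So $N$ spans $D\times D$, and $N\le Q_1\times Q_2$, where the two projections $Q_1,Q_2$ of $N$ are isomorphic to $\q_8$. By coprime action there is $g\in P\setminus N$ centralizing $T$. Put $K=N\cap Q_1$. Then $-z\in K$ and $K^g=N\cap Q_2$. If $|K|=2$, the two entries of an element of $N$ are both $\pm1$ or both of order $4$, so that
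\begin{equation}\label{SmallK}
|K|=2\quad\text{implies}\quad N/Z\cong C_2^3.
\end{equation}

Suppose that $T=1$. Every homomorphism $N\to\{\pm1\}$ is $g$-invariant, for otherwise the induced representation would map $G$ onto $\D_8$. Thus, for every $x\in N$, the element $x\inv x^g$ lies in the Frattini subgroup $\Phi(N)$, and $\Phi(N)\le V$. For $x\in K$ the first entry of $x\inv x^g$ is that of $x\inv$, so $|K|=2$. By \eqref{SmallK}, $\Phi(N)\le Z$. Then $P/Z$ is abelian, a contradiction.

So $T\ne1$. Since $T$ commutes with $g$, both of its projections to $\U(D)$ are injective. Hence $|T|=3$, and $T$ acts non-trivially on $Q_1$ and $Q_2$, each of which spans $D$. As $K$ is $T$-invariant, $|K|=2$ or $8$. If $|K|=2$, then \eqref{SmallK} gives $N/Z=V/Z\times W$ with $W=[N/Z,T]\cong C_2^2$. The $2$-element $g$ centralizes $V/Z$. It also centralizes $W$, because its action on $W$ commutes with an automorphism of order $3$. Again $P/Z$ is abelian, a contradiction.

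Thus $N=Q_1\times Q_2$. Now $g^2$ lies in $C_N(T)=V$ and commutes with $g$, so $g^2=\pm1$. As $(gz)^2=-g^2$, we may assume that $g^2=1$. Then $G=N\rtimes(\GEN{g}\times T)\cong\mathcal C$.
\end{proof}

The next proposition finishes the proof of Theorem~\ref{Main}.

\begin{proposition}\label{DegreeFour}
If $A=M_2(D)$, with $D$ a definite quaternion algebra over $\Q$, then $G$ is listed.
\end{proposition}

\begin{proof}
Let $p$ be a prime at which $D$ ramifies. By Lemma~\ref{Reduction} there is a homomorphism $\rho:G\to\GL(2,p^2)$ whose kernel $R$ is a $p$-group.

\emph{Case 1: $p$ is odd.} By Lemma~\ref{OddCore} we may assume that $O_p(G)=1$, so that $G\le\GL(2,p^2)$. The image $H$ of $G$ in $\PGL(2,p^2)$ is the quotient of $G$ by a subgroup of $Z$. So $O_p(H)=1$ and (T5) applies. The group $H$ is not cyclic or dihedral, as $G$ has no abelian subgroup of index at most $2$. It is not $A_4\cong\PSL(2,3)$, as $[G:Z]\ge16$. It is not $S_4\cong\PGL(2,3)$, which maps onto $\D_6$. Since $|H|$ divides $2^7\cdot3^2\cdot5$, either $H\cong A_5$ or $S_5$, or else $p=3$ and $H\ge\PSL(2,9)$.

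In the first two cases $H$ has trivial centre, so $H=G/Z$ and Lemma~\ref{Local}(d) applies. In the last case $G'=\SL(2,9)$. Let $c\in G'$ have order $5$. Its centralizer in $\GL(2,9)$ is $\F_{81}^*$, which the determinant maps onto $\F_9^*$ with kernel of order $10$. Hence $|C_G(c)|=10\,[G:G']$. By Lemma~\ref{Local}(b), $G=\SL(2,9)$.

\emph{Case 2: $p=2$.} Here $\GL(2,4)=C_3\times A_5$ and $Z\le R$. Suppose first that $5\nmid|G|$. The projection of $\rho(G)$ to $A_5$ is not $\D_6$, so it lies in a subgroup $A_4$. Then $G$ has a normal Sylow $2$-subgroup, and Lemma~\ref{TwoClosed} applies.

Now let $c\in G$ have order $5$. By Lemma~\ref{Local}(b) and coprime action, $c$ has no non-trivial fixed point on $R/Z$. So every $c$-invariant subgroup of $R/Z$ has order congruent to $1$ modulo $5$. This order divides $2^7$, so it is $1$ or $16$.

If $R=Z$, then $G/Z=\rho(G)$ has no element of order $15$, by Lemma~\ref{Local}(b). So it meets the factor $C_3$ trivially and embeds in $A_5$. Its order is at least $16$, so $G/Z\cong A_5$ and Lemma~\ref{Local}(d) applies.

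Otherwise $R/Z$ has order $16$ and no proper non-trivial $c$-invariant subgroup, so $R/Z\cong C_2^4$. By Lemma~\ref{Local}(a), $R$ is not abelian, and therefore $Z(R)=Z$. Thus $R$ is extraspecial of order $32$, and Lemma~\ref{Local}(c) applies.
\end{proof}

\section{Appendix: generators and relations}

We check that our descriptions agree with those of \cite[Theorem~1.1]{CdR}, quoted from the arXiv version of September 2013.

Group (9) is given there as $\GEN{i,j}\rtimes\GEN{a}_2$, with $i^a=i\inv$ and $j^a=j$. The element $aj$ is central with square $i^2$, so this is $\q_8\Ydown_2C_4$.

In (15), take $i_1$ of order $4$ in the first factor and put $j_1=i_1^{b^2}$. Replacing $i_1$ by its inverse if necessary, we have $j_1^{b^2}=i_1j_1$. With $i_2=i_1^b$ and $j_2=j_1^b$ we obtain the relations $i_2^b=j_1$ and $j_2^b=i_1j_1$ of \cite{CdR}.

For (5), (18) and (19), take $u=\diag(2,3)$ and $v=\mat{-1}{1}{-1}{0}$ in $\SL(2,5)$. Let $d=\alpha\diag(2,1)\in\GL(2,25)$ with $\alpha^2=\mp2$. Then $\A^\pm=\GEN{v,d}$ and
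$$u^4=v^3=1,\quad(uv)^5=u^2,\quad d^2=u^{\pm1},\quad v^d=\mat{-1}{3}{3}{0}=vu\inv v\inv u\inv vu.$$
These are the relations of \cite{CdR}. They are defining relations, since they force $\GEN{u,v}$ to have order at most $120$ and index at most $2$.

For (20)--(22), the actions in \cite{CdR} are specified by the images of $i,j,a,b$. We reproduce them below, together with the permutations obtained by substituting in \eqref{Gens}.
$$\begin{array}{llll}
&&\text{images of }i,j,a,b&\text{permutation}\\\hline
\B_1&c&-jb,\ -i,\ -iab,\ ia&(e_1,e_3,-e_2,e_5,e_4)\\
\B_2&c&-j,\ -ib,\ jba,\ ja&(e_1,-e_5,-e_4,-e_2,e_3)\\
&d&-a,\ ib,\ -i,\ ja&(-e_5,e_3)(-e_4,-e_2)\\
\B&u&-i,\ jb,\ -iab,\ b&(e_1,-e_5)(-e_2,e_3)\\
&v&-jab,\ ijab,\ ib,\ ia&(e_1,e_3,e_4)
\end{array}$$
In the last row we have corrected a sign. The printed relation $j^v=i^3jab$ would give $e_2^v=-e_2$, which is incompatible with $v^3=1$. In each case the generators permute a set $\{f_1,\dots,f_5\}$ with $f_r=\pm e_r$, and they induce $C_5$, $\D_{10}$ or $A_5$ on it. The proof of Lemma~\ref{Normalizer} allows any choice of signs. So these three groups are the preimages of $C_5$, $\D_{10}$ and $A_5$ in $\Gamma$, as are the groups (20)--(22).

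\end{document}
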